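# Threshold and number of solitons generated by pairs of Airy beams and nonlinear accelerating beams in Kerr media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the solitons produced by two weakly truncated, counter-accelerating beams in a Kerr medium. For Airy beams with amplitudes $A_1,A_2$ and decay constant $a$, we prove that there is a sharp threshold at $e^{-A_1^2}+e^{-A_2^2}=1$, which is $A=\sqrt{\ln2}$ for equal beams. Below it, the number of solitons stays bounded as $a\to0$. Above it, the number grows as $a^{-3/2}$ with an explicit coefficient, and the solitons carry an explicit positive fraction of the power. For two nonlinear accelerating beams of strengths $\alpha_1,\alpha_2$, cut after $M$ lobes, the threshold is $\alpha_1\alpha_2=1$. Above it, $M+O(M^{2/3})$ solitons form. We also find the amplitudes and velocities of all but a vanishing fraction of these solitons, including their dependence on the interval and relative phase of the beams.

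## 1. Introduction

Airy beams bend along parabolas and resist diffraction in linear media [1,2]; see [3] for a review. In a focusing Kerr medium they shed solitons [4], and their shape-preserving counterparts solve the second Painlevé equation [5,6]. Zhang et al. [7,8] simulated pairs of counter-accelerating beams of both kinds. They found that intense pairs produce non-accelerating solitons, that weak pairs produce none, and that the outcome varies with the interval and the phase. Soliton formation by interacting Airy beams has since been seen in experiment [9].

The soliton content of a beam is fixed by the Zakharov–Shabat problem [10]. Allayarov and Tsoy [11] used it to obtain soliton parameters and thresholds for a single Airy beam. For two rectangular or sech-shaped pulses, it is known that the pair can contain moving solitons that neither pulse contains alone [12,13]. The general criterion of Klaus and Shaw [14] excludes solitons when $\int|\psi_0|dx\le\pi/2$, but for Airy beams this covers only amplitudes of order $a^{3/4}$. To our knowledge, several questions about accelerating pairs have remained open. Is there a threshold that survives removal of the truncation? How many solitons form, and with which parameters? How much power do they take?

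Here we answer these questions for the Kerr medium. In the spectral problem, each oscillating tail acts as a chirped mirror whose reflectivity can exceed one. Two tails form a cavity, and each cavity mode with net gain is a soliton. We describe the reflection by the Landau–Zener model [15], following the matching idea of Zakharov and Manakov [16]. The main work is to make this description rigorous uniformly in the truncation, and to bound the number of eigenvalues that it misses.

Section 2 sets up the problem, and Sec. 3 derives the reflection coefficient and the quantization rule. Sections 4, 5 and 6 treat Airy pairs, nonlinear pairs and mixed pairs. Section 7 summarizes the results and their limits.

## 2. Basic theory

### 2.1 Incident beams

As in [8], the envelope obeys
$$i\psi_z+\tfrac12\psi_{xx}+|\psi|^2\psi=0, \tag{1}$$
with input
$$\psi_0(x)=F_1(x-B)+e^{i\theta}F_2(-x-B). \tag{2}$$
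Each profile $F_j$ is of one of two kinds.

* An *Airy beam* is $F(x)=A\,\mathrm{Ai}(x)e^{ax}$, with $A\ge0$ and $0<a\le1$.
* A *nonlinear beam* is the solution of $u''+2u^3-xu=0$ with $u\sim\alpha\,\mathrm{Ai}(x)$ as $x\to+\infty$, where $\alpha>0$. It is set to zero to the left of its $M$th zero $x=-T$.

We fix any $B_0$ and allow all $B\le B_0$, so the beams may be arbitrarily far apart with their tails pointing outward. The phase $\theta$ is arbitrary and $M$ is large. Constants $c,C>0$, and those in $O(\cdot)$ and $\asymp$, depend only on $B_0$ and the amplitudes.

Define, for the two kinds of beam respectively,
$$\nu(p)=\frac{A^2}{2\pi}e^{-2ap^2},\qquad \nu(p)=\frac{\ln(1+\alpha^2)}{2\pi}\,\mathbf 1_{p\le\sqrt T}. \tag{3}$$
For $s\ge1$, both tails have the form
$$F(-s)=2f\cos\varphi+O(s^{-7/4}),\qquad f=s^{-1/4}\sqrt{\nu(\sqrt s)/2},\qquad \varphi=\tfrac23s^{3/2}+b\ln s+b_0, \tag{4}$$
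and $F'(-s)=O(s^{1/4})$. For an Airy beam, $b=0$ and $b_0=-\pi/4$ [17, §9.7]. For a nonlinear beam, with $\nu$ the nonzero value in (3),
$$b=\tfrac32\nu,\qquad b_0=3\nu\ln2-\arg\Gamma(1+i\nu)-\pi/4. \tag{5}$$

With remainder $o(s^{-1/4})$, the nonlinear case of (4) is the known connection formula [17, §32.11]. To get the stated remainder, put $\zeta=\frac23s^{3/2}$ and $V(\zeta)=s^{1/4}u(-s)$. Then
$$V''+\Big(1+\frac5{36\zeta^2}\Big)V+\frac{4V^3}{3\zeta}=0.$$
The energy of this oscillator decreases, so $V$ and $V'$ are bounded. Writing $V=\varrho\cos\vartheta$ and $V'=-\varrho\sin\vartheta$ gives
$$\varrho'=\frac{4\varrho^3}{3\zeta}\cos^3\vartheta\sin\vartheta+O(\zeta^{-2}),\qquad \vartheta'=1+\frac{4\varrho^2}{3\zeta}\cos^4\vartheta+O(\zeta^{-2}).$$
Integrating the zero-mean terms by parts, we obtain $\varrho=\varrho_\infty+O(1/\zeta)$ and $\vartheta=\zeta+\frac12\varrho_\infty^2\ln\zeta+\text{const}+O(1/\zeta)$, as required. Counting zeros then gives
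$$\sqrt T=K_M+o(1),\qquad K_M=(3\pi M/2)^{1/3}.$$

### 2.2 Solitons as eigenvalues

The Zakharov–Shabat problem for (1) is
$$v'=\begin{pmatrix}-ik/2&\psi_0\\-\bar\psi_0&ik/2\end{pmatrix}v,\qquad k=\kappa+i\eta. \tag{6}$$
An eigenvalue with $\eta>0$ represents a soliton of amplitude $\eta$, constant velocity $-\kappa$ and power $2\eta$ [10]. As usual, the *number of solitons* $N$ means the number of these eigenvalues, with multiplicity. Their power is $P_s=\sum2\eta$, and the total power is $P=\int|\psi_0|^2dx$.

This convention has a precise dynamical meaning. Suppose that $\psi_0,\psi_0',x\psi_0\in L^2$, that there are no spectral singularities, and that the eigenvalues are simple with distinct real parts. Then $\psi$ is the sum of these solitons up to a uniform error $O(z^{-1/2})$ [18]. Our counts do not require these generic assumptions.

We split the line at $x=0$. For $s\ge B$, set
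$$q_1(s)=F_1(-s)+e^{-i\theta}F_2(s-2B),\qquad q_2(s)=F_2(-s)+e^{-i\theta}F_1(s-2B).$$
The second terms decay faster than any exponential, so $q_j$ obeys (4). For $q=q_j$, let $y$ solve
$$y'=Hy,\qquad H=\begin{pmatrix}-ik&q\\-\bar q&0\end{pmatrix},\qquad y(+\infty)=(0,1), \tag{7}$$
and put $Y^{(j)}=y(B)$ and $r_j=Y_1^{(j)}/Y_2^{(j)}$.

The solution of (6) decaying to the left is $e^{-ikx/2}(y_2,y_1)(B-x)$, with $q=q_1$. The one decaying to the right is $e^{ikx/2}(e^{i\theta}y_1,y_2)(B+x)$, with $q=q_2$. Hence the eigenvalues are the zeros of the Wronskian
$$W(k)=Y_2^{(1)}Y_2^{(2)}-e^{i\theta}Y_1^{(1)}Y_1^{(2)}=Y_2^{(1)}Y_2^{(2)}\,(1-e^{i\theta}r_1r_2). \tag{8}$$
The same two-term structure appears for rectangular pulses in [12]. Complex conjugation maps $(k,\theta)$ to $(-\bar k,-\theta)$, so it suffices to study $\kappa\ge0$.

For $s\le t$, let $U(s,t)$ be the matrix taking $y(t)$ to $y(s)$. Since $(|y|^2)'=2\eta|y_1|^2$, we have $\|U(s,t)\|\le e^{\eta_-(t-s)}$, where $\eta_-=\max(0,-\eta)$. For $\eta\ge0$, any trial function $X$ therefore satisfies
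$$|X(s)-U(s,t)X(t)|\le\int_s^t|X'-HX|. \tag{9}$$
We call $X'-HX$ the residual. In particular, changing $q$ changes $U$ by at most the $L^1$ norm of the change.

## 3. Reflection from the oscillating tails

### 3.1 Reflection coefficient

Put $\Delta(\kappa)=\kappa^2-B$ and $\rho(\kappa)=\sqrt{e^{2\pi\nu(\kappa)}-1}$. For a nonlinear beam, let $\Phi=\kappa^3/3-B\kappa$. For an Airy beam, let
$$\Phi=\frac{\kappa^3}3-B\kappa+3\nu(\kappa)\ln(2\kappa)-\arg\Gamma(1+i\nu(\kappa))+4\int_0^1\frac{\nu(\kappa t)-\nu(\kappa)}{1-t^2}\,dt, \tag{10}$$
with the continuous branch of the argument. In the Airy case, $\nu$, $p\nu'$ and $p^2\nu''$ are bounded uniformly in $a$. Thus $\Phi'=\Delta+O(1)$ for $\kappa\ge1$ in both cases.

**Lemma 1.** *There are $\Lambda,R,c>0$ such that, for $\kappa,\eta\ge0$ and $|k|\ge R$, the following hold, with $|Y_2|\ge c$ in each case.*

*(a) If $\eta\ge\Lambda|k|^{-1/2}$, then $|r|\le1/2$.*

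*(b) For a nonlinear beam with $\kappa\ge K_M+1$, we have $r=O(|k|^{-3/8})$.*

*(c) If $\eta\le\Lambda|k|^{-1/2}$, and also $\kappa\le K_M-1$ for a nonlinear beam, then*
$$r=-\rho(\kappa)\,e^{i\Phi(\kappa)-\eta\Delta(\kappa)}+O(\kappa^{-3/8}). \tag{11}$$

*The constants are uniform for bounded Airy amplitudes.*

*Proof.* Set $\varepsilon=|k|^{-3/8}$ and $s_1=|k|^{1/2}$.

**Step 1: the first lobes.** On $[B,s_1]$, the trial functions $(q/(ik),1)$ and $e^{ik(s_1-s)}(1,\bar q/(ik))$ have residuals at most $(|q'|+|q|^2)/|k|$. These integrate to $O(s_1^{5/4}/|k|)=O(\varepsilon)$. By (9),
$$U(B,s_1)=\operatorname{diag}(e^{ik(s_1-B)},1)+O(\varepsilon). \tag{12}$$
On $[s_1,\infty)$ we replace $q$ by $q_0=2f\cos\varphi$, at a cost $O(s_1^{-3/4})=O(\varepsilon)$.

**Step 2: away from resonance.** Let $p=\varphi'(s)$ be the local wavenumber. Then $ds\asymp p\,dp$, $f=O(p^{-1/2})$ and $f'=O(p^{-5/2})$, apart from the jump at $T$.

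Suppose that $|k-p|\ge\delta$ wherever $f\ne0$ on $[s,t]\subset[s_1,\infty)$, with $|k|^{-1/2}\le\delta\le1$. We claim that
$$U(s,t)=\operatorname{diag}\big(e^{ik(t-s)+iS},e^{-iS}\big)+O\Big(\frac{1}{\delta\sqrt{|k|}}\Big),\qquad S=\int_s^tf^2\Big(\frac1{k+p}+\frac1{k-p}\Big). \tag{13}$$
Here $|\operatorname{Im}S|\le C$, because $f^2ds\le C\,dp$ and $\int\eta|k\pm p|^{-2}dp\le\pi$.

To prove (13), define
$$m_\pm=-if\Big(\frac{e^{i\varphi}}{k\pm p}+\frac{e^{-i\varphi}}{k\mp p}\Big)$$
and take the trial functions
$$X_+(\xi)=e^{\int_\xi^tq_0m_+}(m_+,1),\qquad X_-(\xi)=e^{\int_\xi^t(ik-q_0m_-)}(1,m_-).$$
Each residual has one nonzero component. It equals the exponential prefactor times $m_\pm'\pm ikm_\pm\mp q_0(1+m_\pm^2)$. The derivatives of $e^{\pm i\varphi}$ cancel the terms $\pm ikm_\pm\mp q_0$. Since $|k+p|\ge|k-p|$, the modulus of what remains has integral at most
$$C\int\Big(\frac{p^{-3/2}}{|k-p|}+\frac{p^{-1/2}}{|k-p|^2}\Big)dp\le\frac C{\delta\sqrt{|k|}}.$$
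The last bound follows by splitting at $p=|k|/2$ and $p=2|k|$.

The same bound controls the supremum and variation of $f/(k\pm p)$, and hence any jump at $T$. Moreover, $q_0m_\pm$ equals $-i$ times the integrand of $S$, plus terms of the form $f^2e^{\pm2i\varphi}/(k\pm p)$. Since $f/p$ has bounded variation, one integration by parts bounds the integrals of those terms by $C/(\delta\sqrt{|k|})$ on every subinterval. The prefactors are therefore bounded, and (9) gives (13).

For (a), take $[s_1,\infty)$ and $\delta=\Lambda|k|^{-1/2}$. Then $Y=(0,e^{-iS})+O(\Lambda^{-1}+\varepsilon)$, and we choose first $\Lambda$ and then $R$ large. For (b), take $\delta=1/2$.

**Step 3: the resonance.** In case (c), define $s_0$ by $p(s_0)=\kappa$, and put
$$\ell=p'(s_0)^{-1/2},\qquad L=\kappa^{3/8},\qquad s_\pm=s_0\pm L\ell,\qquad \nu=\nu(\kappa).$$
Then $s_0=\kappa^2+O(1/\kappa)$ and $\ell=\sqrt{2\kappa}\,(1+O(\kappa^{-3}))$. Also,
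$$\delta_\pm:=|p(s_\pm)-\kappa|=(L/\ell)\big(1+O(L\kappa^{-3/2})\big)\asymp\kappa^{-1/8}.$$
In particular, $s_+<T$ for a nonlinear beam. Equation (13) holds with error $O(\varepsilon)$ on $[s_1,s_-]$ and on $[s_+,\infty)$. Call the corresponding integrals $S_-$ and $S_+$.

On $[s_-,s_+]$, the vector $g=(e^{i\varphi}y_1,y_2)$ satisfies
$$g_1'=i(p-k)g_1+f(1+e^{2i\varphi})g_2,\qquad g_2'=-f(1+e^{-2i\varphi})g_1. \tag{14}$$
Put $\tau=(s-s_0)/\ell-i\eta\ell$, whose imaginary part is bounded. The Landau–Zener system
$$\frac{dZ_1}{d\tau}=i\tau Z_1+\sqrt\nu Z_2,\qquad \frac{dZ_2}{d\tau}=-\sqrt\nu Z_1$$
has the solution
$$Z=e^{-\pi\nu/4+i\tau^2/4}\Big(\sqrt\nu\,e^{3\pi i/4}D_{-1-i\nu}(e^{i\pi/4}\tau),\ D_{-i\nu}(e^{i\pi/4}\tau)\Big),$$
where $D_\lambda$ is the parabolic cylinder function.

We use the standard expansions [19, §§16.5–16.52]. For $|\arg\xi|<3\pi/4$, $D_\lambda(\xi)\sim\xi^\lambda e^{-\xi^2/4}$. For $-5\pi/4<\arg\xi<-\pi/4$, the term $-\sqrt{2\pi}\,e^{-i\pi\lambda}\xi^{-\lambda-1}e^{\xi^2/4}/\Gamma(-\lambda)$ is added. Each term has relative error $O(\xi^{-2})$ in closed subsectors, for bounded $\lambda$. At $\tau_\pm=\pm L-i\eta\ell$, they give
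$$Z(\tau_+)=(0,L^{-i\nu})+O(\varepsilon),\qquad Z(\tau_-)=e^{-\pi\nu}\big(c_\nu L^{i\nu}e^{i\tau_-^2/2},\,L^{-i\nu}\big)+O(\varepsilon), \tag{15}$$
where
$$c_\nu=\frac{\sqrt{2\pi\nu}\,e^{\pi\nu/2+3\pi i/4}}{\Gamma(1+i\nu)}=\rho\,e^{3\pi i/4-i\arg\Gamma(1+i\nu)}.$$
The norm of $Z$ is nondecreasing in $s$, so $Z$ is bounded on the whole interval.

In (14), use the trial function
$$Z+\frac f{2ip}\big(e^{2i\varphi}Z_2,\ e^{-2i\varphi}Z_1\big).$$
The correction has size $O(\kappa^{-3/2})$. It cancels the terms $fe^{\pm2i\varphi}$ up to $O(L\kappa^{-2})$. Taylor's formula gives $p-k-\tau/\ell=O(L^2\kappa^{-2})$ and $f-\sqrt\nu/\ell=O(L\kappa^{-2})$. The interval has length $O(L\sqrt\kappa)$, so the integrated residual is $O(L^3\kappa^{-3/2})=O(\varepsilon)$.

**Step 4: matching.** Propagating from $+\infty$ to $B$ with (9), (12), (13) and (15) gives
$$Y_2=e^{-\pi\nu-iS_+-iS_-}+O(\varepsilon),$$
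so $|Y_2|\ge c$. It also gives
$$r=c_\nu L^{2i\nu}e^{2iS_-}\exp\big[\tfrac i2\tau_-^2-i\varphi(s_-)+ik(s_--B)\big]+O(\varepsilon). \tag{16}$$

Now $\varphi(s_-)=\varphi(s_0)-\kappa L\ell+L^2/2+O(\varepsilon)$, and $\kappa s-\varphi(s)$ is stationary at $s_0$. The bracket in (16) therefore equals
$$i\big(\kappa^3/3-B\kappa-2b\ln\kappa-b_0\big)-\eta\Delta-\tfrac i2\eta^2\ell^2+O(\varepsilon).$$
The term in $\eta^2\ell^2$ can be dropped, since $\eta^2\ell^2e^{-\eta\Delta}=O(\kappa^{-3})$.

Replacing $k$ by $\kappa$ in $S_-$ costs $O(\eta/\delta_-)=O(\varepsilon)$. Also, $f^2ds=\nu(p)(1+O(p^{-3}))dp$. Extending the integral down to $p=0$ costs $O(\kappa^{-3/4})$. Hence
$$S_-=\int_0^{\kappa-\delta_-}\frac{2\kappa\nu(p)}{\kappa^2-p^2}dp+O(\varepsilon)=\nu\ln\frac{(2\kappa)^{3/2}}L+2\int_0^1\frac{\nu(\kappa t)-\nu(\kappa)}{1-t^2}dt+O(\varepsilon).$$

The powers of $L$ cancel in (16). With $b=0$ and $b_0=-\pi/4$, we obtain (10) and (11). For a nonlinear beam the last integral vanishes, and (5) cancels all the remaining $\nu$-dependent phases. This gives (11) again. ∎

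The cancellation in the nonlinear case is what one expects from the Lax pair of Painlevé II [20].

### 3.2 Continuation below the real axis

Lemma 1 says nothing about small $k$, and it cannot decide whether a mode with almost zero gain is a soliton. To count such eigenvalues, we continue $Y$ below the real axis, uniformly in $a$.

**Lemma 2.** *Let $R'$ be sufficiently large, with $R'\ge K_M$ for a nonlinear beam. On $\Omega=\{|k|<R',\ \eta>-1\}$ there is a zero-free analytic function $E$, with $|E|\ge1/2$ for $\eta\ge0$, such that $EY$ extends analytically to $\Omega$ and*
$$|EY|\le C\,e^{\eta_-(4R'^2-B)}. \tag{17}$$

*Proof.* Put $t=4R'^2$, and first keep only the tail $\hat q(s)=F(-s)$ on $s\ge t$. The ratio $m=y_1/y_2$ obeys $m'=-ikm+\hat q(1+m^2)$. We construct a solution that is analytic in $|k|<R'$ and satisfies $|m|\le Cs^{-3/4}$. For a nonlinear beam $t>T$, and we take $m=0$.

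For an Airy beam, use the variable $\zeta=\frac23s^{3/2}$ in the half-plane $\operatorname{Re}\zeta\ge\zeta_*=\frac23t^{3/2}$. The equation becomes
$$m_\zeta+i\beta m=(Q_1e^{i\zeta}+Q_{-1}e^{-i\zeta})(1+m^2),\qquad \beta=ks^{-1/2},\quad|\beta|\le\tfrac12.$$
By the Hankel-function representation of $\mathrm{Ai}(-s)$ [17, §§9.6, 10.17], and because $|e^{-as}|\le1$, the functions $Q_{\pm1}$ are analytic and bounded by $CA|\zeta|^{-1/2}$.

Seek $m=\sum_{n\text{ odd}}m_n(\zeta)e^{in\zeta}$, with coefficients analytic in $(\zeta,k)$, in the norm
$$\|m\|=\sum_n\sup\,(\operatorname{Re}\zeta)^{1/2}|m_n|.$$
It suffices to solve
$$m_n'+i(n+\beta)m_n=(Q+Q*m*m)_n,$$
where $*$ is convolution in $n$. The right side again contains only odd harmonics, so $n=0$ never occurs. The operator on the left has the right inverse
$$(I_nh)(\zeta)=-\int_\zeta^{\zeta+i\operatorname{sgn}(n)\infty}\exp\Big(i\int_\zeta^{\zeta'}(n+\beta)\Big)h(\zeta')\,d\zeta',$$
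whose norm is at most $(|n|-\frac12)^{-1}\le2$.

Since $\|Q*m*\tilde m\|\le\|Q\|\|m\|\|\tilde m\|/\zeta_*$, the map $m\mapsto I(Q+Q*m*m)$ is a contraction of the ball $\|m\|\le4\|Q\|$ when $R'$ is large. For real $\zeta$, the resulting series and its termwise derivative converge uniformly. Thus $m$ solves the equation, and $|m|\le CAs^{-3/4}$.

The vector $X(s)=e^{-\int_t^s\hat qm}(m,1)$ solves the linear system with potential $\hat q$. It satisfies $|X|\le Cs^C$, because $\hat qm=O(1/s)$. As $s\to\infty$, it tends to $(0,E)$, where $E=e^{-\int_t^\infty\hat qm}$.

Let $H_1$ be the part of $H$ due to the other beam, so that $\|H_1(s)\|\le Ce^{-3s}$. Then
$$\hat X(s)=X(s)-\int_s^\infty U(s,\xi)H_1(\xi)X(\xi)\,d\xi$$
solves the full system, is analytic on $\Omega$, and has the same limit. Hence $\hat X=Ey$ for $\eta\ge0$. Moreover, $\hat X(t)=(0,1)+O(t^{-3/4})$. Since $|y(t)|\le1$ for $\eta\ge0$, we get $|E|\ge1/2$ there. The required extension is $U(B,t)\hat X(t)$. ∎

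We also need a standard bound on zeros.

**Lemma 3.** *Let $\kappa_0$ be real and $0<h\le d$. Suppose that $G$ is analytic with $|G|\le C$ on $\{|k-\kappa_0|<2d,\ \eta>-h\}$, and that $|G(\kappa_0+id)|\ge c$. Then its zeros in $\{|k-\kappa_0|\le d,\ \eta\ge0\}$ satisfy $\sum(\eta+h)\le C'd$, where $C'$ depends only on $C/c$.*

*Proof.* Take the Green function of the cut disc with pole $\kappa_0+id$. By the Poisson–Jensen inequality, its sum over the zeros is at most $\ln(C/c)$. A Möbius map followed by a power takes the cut disc to a half-plane. This shows that the Green function is at least $c'(\eta+h)/d$ on the smaller set, uniformly in $h/d\in(0,1]$. ∎

### 3.3 Amplitudes and velocities of the solitons

Define the round-trip gain and phase by
$$\gamma(\kappa)=\ln(\rho_1\rho_2),\qquad\Theta(\kappa)=\theta+\Phi_1+\Phi_2.$$
Call $\kappa$ *admissible* if $\kappa\ge R$, and also $\kappa\le K_M-2$ when a nonlinear beam is present. Since $\Theta'=2\Delta+O(1)$, the equation $\Theta(\kappa_n)=2\pi n$ defines an increasing sequence with spacing $\pi(1+O(\kappa_n^{-2}))/\Delta(\kappa_n)$.

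**Theorem 1.** *There is $C_1$ such that, for every sufficiently large fixed $R$, each admissible $\kappa_n$ with $\gamma(\kappa_n)>C_1\kappa_n^{-3/8}$ gives a simple eigenvalue*
$$k_n=\kappa_n+\frac{i\gamma(\kappa_n)+O(\kappa_n^{-3/8})}{2(\kappa_n^2-B)}. \tag{18}$$
*Every other eigenvalue with $\kappa\ge0$ belongs to one of three groups.*

1. *Those with $|k|\le R+1$. Their power is $O(1)$. Their number is $O(1+|B|)$ for two Airy beams, and $O(\Delta(K_M))$ otherwise.*
2. *Those with $|\kappa-K_M|\le3$ and $\eta\le1$, when a nonlinear beam is present. Their power is $O(1)$ and their number is $O(\Delta(K_M))$.*
3. *Those with $\kappa$ admissible, $|\gamma(\kappa)|\le2C_1\kappa^{-3/8}$ and $\eta\le C/\Delta(\kappa)$. For admissible $\kappa_0$, only $O(1)$ of them have $|\kappa-\kappa_0|\le1/\Delta(\kappa_0)$. When a nonlinear beam is present, this last bound is asserted for $\kappa_0\asymp K_M$.*

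*Proof.* By (8) and Lemma 1, an eigenvalue outside groups 1 and 2 lies in region (c) for both beams. There,
$$1-e^{i\theta}r_1r_2=1-e^w+\mathcal R,\qquad w=\gamma(\kappa)-2\eta\Delta(\kappa)+i\Theta(\kappa),\qquad|\mathcal R|\le C_0\kappa^{-3/8}.$$
If an amplitude vanishes, then $e^w=0$ and there is no such eigenvalue. Otherwise, the map $(\kappa,\eta)\mapsto w$ is one-to-one, with positive Jacobian $2\Delta\Theta'$. Also, $\gamma'=O(1/\kappa)$ wherever $\gamma\ge-1$.

Take $C_1=10C_0$. If $\gamma(\kappa_n)>C_1\kappa_n^{-3/8}$, the preimage of the disc $|w-2\pi in|\le4C_0\kappa_n^{-3/8}$ lies in $\eta>0$ and in region (c). On its boundary, $|1-e^w|>|\mathcal R|$. The analytic function $1-e^{i\theta}r_1r_2$ thus has the same winding number as $1-e^w$, namely one. It has exactly one zero there, and this zero satisfies (18).

Conversely, any eigenvalue outside groups 1 and 2 has $|w-2\pi in|\le2C_0\kappa^{-3/8}$ for some $n$ with $\kappa_n$ admissible. This implies $\gamma(\kappa)\ge-2C_0\kappa^{-3/8}$ and $\eta\le C/\Delta$. Either it is the zero just found, or $\gamma(\kappa_n)\le C_1\kappa_n^{-3/8}$ and it belongs to group 3.

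To count the groups, apply Lemma 3 to $G=E_1E_2W$ with the following choices.

| Group | Centre | $d$ | $h$ | $R'$ |
|---|---|---|---|---|
| 1, two Airy beams | $0$ | $R+1$ | $1/\Delta(R)$ | $2R+2$ |
| 1, otherwise | $0$ | $R+1$ | $1/\Delta(K_M)$ | $2K_M$ |
| 2 | $K_M$ | $4$ | $1/\Delta(K_M)$ | $2K_M$ |
| 3 | $\kappa_0$ | $C_2/\Delta(\kappa_0)$ | $1/\Delta(\kappa_0)$ | $C_3\kappa_0$ |

Here $C_2$ and then $C_3$ are chosen large. In each row, (17) bounds $G$ on the cut disc. At height $d$ above the centre, Lemma 1 gives $|r_1r_2|\le1/2$, and hence $|G|\ge c$. The eigenvalues in question lie within distance $d$ of the centre. Their number is therefore $O(d/h)$, and their power is $O(d)$. ∎

Changing from in-phase to out-of-phase beams shifts the velocities in (18) by half a spacing. To leading order, it leaves the relation between amplitude and velocity unchanged.

## 4. Interactions of Airy beams

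For two Airy beams, $\gamma$ decreases from
$$\gamma(0)=\tfrac12\ln\big[(e^{A_1^2}-1)(e^{A_2^2}-1)\big].$$
This value is positive exactly when $e^{-A_1^2}+e^{-A_2^2}<1$.

### 4.1 Below the threshold

**Theorem 2.** *If $e^{-A_1^2}+e^{-A_2^2}>1$, then $N\le C(1+|B|)$ and $P_s\le C$ for all $0<a\le1$. Moreover, there is $A_0>0$, depending only on $B_0$, such that $N=0$ whenever $A_1,A_2\le A_0$.*

*Proof.* We have $\gamma\le\gamma(0)<0$, so for large $R$ only group 1 of Theorem 1 remains.

Now let $A=\max A_j\le1/2$. Then $\rho_1\rho_2<1/3$, and Lemma 1 excludes eigenvalues with $|k|\ge R$, for an $R$ independent of $A$. For $|k|\le R$, use the proof of Lemma 2 with a fixed $R'>R$. It gives $\hat X(t)=(0,1)+O(A)$. Since $\int_B^t|q|=O(A)$, (9) yields $EY=(0,1)+O(A)$. Thus $E_1E_2W=1+O(A)$, which is nonzero for small $A$. ∎

This proves the absence of solitons at low intensity reported in [8], with a bound that does not shrink as $a\to0$. Taking $A_2=0$ shows that a *single* Airy beam of any fixed amplitude produces a bounded number of solitons, although its power diverges.

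"Bounded" cannot be replaced by "zero" everywhere below the threshold, as the familiar area argument shows (cf. [12]). For $\theta=0$, the function $W(i\eta)$ is real, tends to one as $\eta\to\infty$, and starts at $W(0)=\cos[(A_1+A_2)e^{a^3/3}]$. Equal amplitudes between $\pi/4$ and $\sqrt{\ln2}$ therefore give a stationary soliton for small $a$.

### 4.2 Above the threshold

**Theorem 3.** *Let $e^{-A_1^2}+e^{-A_2^2}<1$. Define $\mu\in(0,1)$ by $e^{-\mu A_1^2}+e^{-\mu A_2^2}=1$, and put $K=\sqrt{\ln(1/\mu)/(2a)}$. As $a\to0$, uniformly in $B\le B_0$ and $\theta$,*
$$N=\frac2\pi\Big(\frac{K^3}3-BK\Big)\big(1+O(K^{-3/8})\big),\qquad P_s=\frac2\pi\int_0^K\gamma\,d\kappa+O(K^{5/8}). \tag{19}$$
*Consequently,*
$$\frac{P_s}P\to\frac2{\sqrt\pi\,(A_1^2+A_2^2)}\int_0^{\sqrt{\ln(1/\mu)}}\ln\Big[\big(e^{A_1^2e^{-t^2}}-1\big)\big(e^{A_2^2e^{-t^2}}-1\big)\Big]dt>0. \tag{20}$$

*Proof.* We have $\gamma(K)=0$. For each Airy beam,
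$$\frac{d\ln\rho}{d(a\kappa^2)}=-\frac{2\pi\nu}{1-e^{-2\pi\nu}}\le-1. \tag{21}$$
Hence $|\gamma(\kappa)|\ge2a|\kappa^2-K^2|\ge c|\kappa/K-1|$. For large $R$, the condition $|\gamma|\le2C_1\kappa^{-3/8}$ then forces $|\kappa-K|\le CK^{5/8}$. Groups 1 and 3 together contain $O(K^{5/8}\Delta(K))$ eigenvalues, with power $O(K^{5/8})$.

The eigenvalues (18) number
$$\frac{\Theta(K)-\Theta(R)}{2\pi}+O(K^{5/8}\Delta(K))=\frac1\pi\Big(\frac{K^3}3-BK\Big)+O(K^{5/8}\Delta(K)).$$
By the spacing of the $\kappa_n$, their power is
$$\sum_n\frac{\gamma(\kappa_n)+O(\kappa_n^{-3/8})}{\Delta(\kappa_n)}=\frac1\pi\int_0^K\gamma\,d\kappa+O(K^{5/8}).$$
The same estimates hold for $\kappa<0$. Since $K^3/3-BK\asymp K\Delta(K)$, this proves (19).

Finally, $\int\mathrm{Ai}^2(x)e^{2ax}dx=e^{2a^3/3}/\sqrt{8\pi a}$ [2]. The cross term in $P$ is $O(1)$, since on each half-line one beam has bounded $L^1$ norm and the other is bounded. Substituting $t=\sqrt{2a}\,\kappa$ gives (20). ∎

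For equal amplitudes $A>\sqrt{\ln2}\approx0.833$ and fixed $B$, the count becomes
$$N\sim\frac1{3\sqrt2\,\pi}\left[\frac1a\ln\frac{A^2}{\ln2}\right]^{3/2}. \tag{22}$$

Moving the beams apart does not decouple them in the soliton count. By (19), $N$ grows linearly in $|B|$ as $B\to-\infty$, while the leading soliton power is unchanged.

Exactly at the threshold, (21) gives $\gamma\le-2a\kappa^2$. Group 3 is then confined to $\kappa\le Ca^{-8/19}$, and there are no eigenvalues of type (18). For fixed $B$ this gives $N=O(a^{-24/19})=o(a^{-3/2})$. The $a^{-3/2}$ law thus holds if and only if the pair is strictly above the threshold.

## 5. Interactions of nonlinear accelerating beams

For a nonlinear beam, (3) gives $\rho=\alpha$ all the way to the cut.

**Theorem 4.** *Take two nonlinear beams with $M$ lobes each, and let $M\to\infty$.*

*If $\alpha_1\alpha_2<1$, then $N=O(M^{2/3}+|B|)$ and $P_s=O(1)$.*

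*If $\alpha_1\alpha_2>1$, then*
$$N=M-\frac2\pi BK_M+O(M^{2/3}+|B|),\qquad \frac{P_s}P\to\frac{\ln(\alpha_1^2\alpha_2^2)}{\ln[(1+\alpha_1^2)(1+\alpha_2^2)]}. \tag{23}$$
*In this case (18) holds with $\gamma=\ln(\alpha_1\alpha_2)$ and $\frac23\kappa_n^3-2B\kappa_n+\theta=2\pi n$.*

*Proof.* The gain is a nonzero constant, so group 3 is empty for large $R$. If the gain is negative, only groups 1 and 2 remain.

If the gain is positive, every admissible $\kappa_n$ gives an eigenvalue. Counting both signs of $\kappa$ yields
$$N=\frac2\pi\Big(\frac{K_M^3}3-BK_M\Big)+O(\Delta(K_M)),$$
and $2K_M^3/(3\pi)=M$. Summing as in Theorem 3 gives $P_s=(2K_M/\pi)\ln(\alpha_1\alpha_2)+O(K_M^{5/8})$. Integrating the square of (4) gives $P=(K_M/\pi)\ln[(1+\alpha_1^2)(1+\alpha_2^2)]+O(1)$. ∎

Above the threshold and at a fixed interval, there is asymptotically one soliton for every two lobes of the input, whatever the strengths of the beams. For the value $\alpha_1=\alpha_2=30$ used in [8], the limiting power fraction is $\ln900/\ln901\approx0.9998$.

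## 6. Interactions of different accelerating beams

The quantization rule also applies to unlike beams.

**Theorem 5.** *Pair an Airy beam of amplitude $A$ with a nonlinear beam of strength $\alpha$. Let $a\to0$ and $M\to\infty$ with $aK_M^2$ between two fixed positive constants, on which the error terms may depend.*

*If $\alpha^2(e^{A^2}-1)<1$, then $N=O(M^{2/3}+|B|)$ and $P_s=O(1)$.*

*If $\alpha^2(e^{A^2}-1)>1$, then (19) holds with*
$$K=\min(K_M,K_a),\qquad K_a^2=\frac1{2a}\ln\frac{A^2}{\ln(1+\alpha^{-2})}.$$

*Proof.* In the first case $\gamma\le\gamma(0)<0$, and only groups 1 and 2 remain.

In the second case, $\ln(\alpha\rho_{\rm Airy})$ changes sign at $K_a\asymp K_M$. By (21), both group 3 and the admissible $\kappa_n<K$ not covered by (18) lie within $O(K^{5/8})$ of $K_a$. The three groups therefore contain $O(K^{5/8}\Delta(K))$ eigenvalues, with power $O(K^{5/8})$. The two sums in the proof of Theorem 3 now apply unchanged. ∎

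## 7. Conclusion

Two counter-accelerating beams in a Kerr medium have a sharp threshold, at which the product of the peak reflectivities of their tails equals one. The threshold does not depend on the interval or the relative phase. Below it, the soliton power stays bounded as the truncation is removed. Above it, a positive fraction of the diverging input power goes into many weak solitons. Their number is given by (19) or (23), and their amplitudes and velocities by (18). A single Airy beam has no such transition.

The counting laws are asymptotic, and we have not evaluated the constants in their error terms. They therefore do not give exact counts for the values $a=0.2$ and $M=10$ simulated in [8]. Exactly at the threshold we have only an upper bound, and only for Airy pairs. The method relies on integrability, so the saturable medium remains open.
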